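\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\bz}{\bar z}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A resonant system with degenerate flux]
{Existence and compactness for a multi-dimensional resonant
system of conservation laws with degenerate flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct weak solutions of the resonant system $k_t=0$,
$u_t+\Div F(k,u)=0$ in any space dimension, for $k$ of bounded variation and
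bounded measurable initial values of $u$. The usual nonlinearity assumption on
$F$ is required only where the divergence of the flux has a Cantor part. In
particular, no such assumption is needed for $SBV$ coefficients. In that case
the vanishing viscosity/smoothing approximations converge without extraction of
subsequences, once the limiting ratio of the two parameters is fixed. A
two-dimensional example shows that for a general $BV$ coefficient these
approximations can converge weakly to a function that is not a solution.
\end{abstract}

\maketitle

\section{Introduction}

We consider the resonant system of conservation laws
\begin{equation}\label{eq}
k_t=0,\qquad u_t+\Div F(k,u)=0,\qquad t>0,\ x\in\R^d,
\end{equation}
with initial data
\begin{equation}\label{data}
k|_{t=0}=k(x),\qquad u|_{t=0}=u_0(x).
\end{equation}
Here $u$ is a scalar and $k$ is a vector-valued function of bounded variation.
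Our aim is to solve \eqref{eq}--\eqref{data} without assuming that $F$ is
nonlinear in $u$.

The system is equivalent to a scalar conservation law with the discontinuous
flux $F(k(x),u)$. Kru\v{z}kov's theory \cite{Kruzkov} does not cover it, and
resonance generally rules out spatial $BV$ bounds on $u$. In one dimension there
are several substitutes for these bounds, starting with Temple's singular mapping
\cite{Temple}. Bachmann and Vovelle \cite{BV} used Young measures to treat one
interface without a nonlinearity assumption. The admissible interface conditions
are classified in \cite{AKR}.

In two dimensions, Karlsen, Rascle and Tadmor \cite{KRT} proved existence for
the flux $(f(k,u),g(l,u))$ with $k,l,u_0\in L^\infty\cap BV$, assuming that
$f_u$ and $g_u$ are linearly independent on every interval. Their solution is a
subsequential limit of solutions of
\begin{equation}\label{visc}
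u^{\eps,\delta}_t+\Div F(k^\delta,u^{\eps,\delta})=\eps\Delta u^{\eps,\delta},
\end{equation}
where $k^\delta$ is a mollification of $k$ and $\delta=C\eps$; see also
\cite{AleksicMitrovic}. Panov \cite{Panov} obtained existence in every dimension
under a nonlinearity assumption at almost every $x$. For genuinely nonlinear
$SBV$ fluxes, Crasta, De Cicco, De Philippis and Ghiraldin \cite{CDDG} reduced
uniqueness to a condition on the traces along the jump set. They left open the
existence of solutions satisfying that condition. Uniqueness of the limit of
\eqref{visc} for nonlinear $BV$ fluxes is recorded as open in \cite{Mit25}.

Without nonlinearity, the best result we know is due to Mitrovi\'c \cite{Mit26},
building on \cite{AM,Mit25}. It gives well-posedness for piecewise $C^2$ fluxes
whose interfaces are $C^2$ hypersurfaces outside a closed
$\mathcal H^{d-1}$-null set. Its proof flattens the interface and estimates
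tangential derivatives. A $BV$ coefficient offers no such structure, since its
jump set is merely rectifiable and can be dense.

Theorem \ref{thm:main} below requires nonlinearity only at those values of $k$
at which the divergence of the flux has a Cantor part. It covers all $SBV$
coefficients with arbitrary $C^1$ fluxes, and it also covers all $BV$
coefficients under the assumption of \cite{KRT} or \cite{Panov}. The data $u_0$
need only be bounded, and no relation between $\eps$ and $\delta$ is imposed.
When the Cantor part of the divergence vanishes, we also prove that the limit is
unique for each limiting ratio of $\eps$ and $\delta$.

The natural stronger statement is that \eqref{visc} is strongly precompact for
every $BV$ coefficient and every flux. Theorem \ref{thm:example} shows that this
is false. We do not decide whether a weak solution nevertheless exists for every
$BV$ coefficient and every flux.

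Our proof follows DiPerna's strategy \cite{DiPerna} of showing that the Young
measure of the approximations satisfies a Kato inequality with itself. In
Section \ref{sec:doubling} we confine the defect in this inequality to the
singular part of the divergence. The main work, in Section \ref{sec:proof}, is
on the jump set. There we introduce a second Young measure, which describes the
viscous layer. Averaging along the interface makes the layer problem
one-dimensional, and this gives the defect the right sign. Neither strong traces
nor tangential estimates are used. Section \ref{sec:example} contains the
counterexample.

\section{Assumptions and statement of main results}

The initial function is measurable, with
\begin{equation}\label{ass:u0}
a\le u_0\le b\quad\text{a.e.~in $\R^d$}.
\end{equation}
The coefficient takes its values in a compact box $\mathcal C\subset\R^m$, and
\begin{equation}\label{ass:k}
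k\in BV_{\loc}(\R^d;\R^m).
\end{equation}
For the flux we assume
\begin{equation}\label{ass:F}
F\in C^1(\mathcal C\times[a,b];\R^d),\qquad
F(\kappa,a)=F(\kappa,b)=0\quad\text{for all $\kappa\in\mathcal C$}.
\end{equation}
We extend $F$ by zero for $u\notin[a,b]$ and put $L=\max|F_u|$.

We use the standard theory of $BV$ functions \cite[Chapter 3]{AFP}. Write
$Dk=\nabla k\,dx+D^sk$ and $D^sk=M|D^sk|$. The singular part $D^sk$ consists of
a part on the jump set $J$ and the Cantor part $D^ck$. The latter is carried by
points at which $k$ has an approximate limit $\tilde k$. By the chain rule, the
Cantor part of $\Div F(k,c)$, for a constant $c$, is
$\tr(F_k(\tilde k,c)M)|D^ck|$. Accordingly, we set
\[
\Sigma=\bigl\{x:\ \tilde k(x)\text{ exists and }
\tr\bigl(F_k(\tilde k(x),c)M(x)\bigr)\ne0\text{ for some }c\in[a,b]\bigr\}.
\]
Our last assumption is that there is a relatively open set
$O\subset\mathcal C$, \emph{possibly empty}, such that
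\begin{equation}\label{ass:O}
\begin{cases}
\tilde k(x)\in O\text{ for $|D^ck|$-a.e.~$x\in\Sigma$};\\
\text{for a.e.~$x$ with $k(x)\in O$ and every $\xi\ne0$, the function}\\
\qquad u\mapsto\xi\cdot F(k(x),u)
\text{ is constant on no nontrivial subinterval of $[a,b]$.}
\end{cases}
\end{equation}
If $|D^ck|(\Sigma)=0$, for example if $k\in SBV_{\loc}$, then \eqref{ass:O}
holds with $O=\emptyset$ for every $F$.

Fix $0\le\omega\in C_c^\infty(B_1)$ with $\int\omega=1$, and let
$k^\delta=\omega_\delta\star k$, where
$\omega_\delta=\delta^{-d}\omega(\cdot/\delta)$. For $\eps,\delta\in(0,1]$, let
$u^{\eps,\delta}$ be the bounded solution of \eqref{visc} with initial value
$u_0$.

\begin{theorem}\label{thm:main}
Suppose that \eqref{ass:k}, \eqref{ass:F} and \eqref{ass:O} hold.

\textup{(i)} Every sequence $(\eps_n,\delta_n)\to(0,0)$ has a subsequence along
which, for every $u_0$ satisfying \eqref{ass:u0} and every $T>0$, the functions
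$u^{\eps,\delta}$ converge in $C([0,T];L^1_{\loc}(\R^d))$. The limit
$u(t)=S_tu_0$ is a weak solution of \eqref{eq}--\eqref{data}:
\[
\int_0^\infty\!\!\int_{\R^d}\bigl(u\phi_t+F(k,u)\cdot\nabla\phi\bigr)\,dx\,dt
+\int_{\R^d}u_0\,\phi(0,\cdot)\,dx=0,
\quad\forall\phi\in C_c^\infty([0,\infty)\times\R^d).
\]

\textup{(ii)} The maps $S_t$ form an order-preserving semigroup, and
\[
\|S_tu_0-S_tv_0\|_{L^1(B_R)}\le\|u_0-v_0\|_{L^1(B_{R+Lt})}.
\]
If $Dk$ and $Du_0$ are finite measures, then
$\|u(t)-u(s)\|_{L^1(\R^d)}\le C|t-s|$.

\textup{(iii)} If $|D^ck|(\Sigma)=0$, then for each $\gamma\in[0,1]$ the whole
family $u^{\eps,\delta}$ converges as $\eps,\delta\to0$ with
$\eps/(\eps+\delta)\to\gamma$.
\end{theorem}

The condition on the Cantor part cannot simply be deleted.

\begin{theorem}\label{thm:example}
Let $d=2$, let $\omega$ be radial, and consider
\begin{equation}\label{ex}
u_t+\bigl(k\,u(1-u)\bigr)_x+\bigl(u(1-u)\bigr)_y=0,\qquad u_0\equiv\tfrac14 .
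\end{equation}
There are $k\in BV_{\loc}(\R^2;[0,1])$ and $(\eps_n,\delta_n)\to(0,0)$ such that
no subsequence of $u^{\eps_n,\delta_n}$ converges in $L^1_{\loc}$, and no
weak-$\star$ limit point is a weak solution of \eqref{ex}.
\end{theorem}

\begin{remark}
The choice $O=\mathcal C$ gives the existence theorem of \cite{KRT}, with either
version of its nonlinearity assumption. (We read the smoothness hypothesis there
as including joint $C^1$ regularity; the proof in \cite{KRT} uses $f_{uk}$.)

One may append the functions $\arctan x_i$ to the components of $k$. This
allows smooth dependence on $x$. It also shows that nonlinearity a.e.~in an open
subset of $\R^d$ that carries $|D^ck|\llcorner\Sigma$ is enough.

A simple new case is $u_t+\Div(B(x)u(1-u))=0$, for any
$B\in L^\infty\cap BV_{\loc}$ whose divergence has no Cantor part. For $d\ge2$
this flux violates the nonlinearity assumption at every point.
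\end{remark}

\section{A doubling of variables lemma}\label{sec:doubling}

Let $\Pi=(0,\infty)\times\R^d$, with points $z=(t,x)$ and $z'=(t',y)$. A Young
measure is a measurable family $\nu=(\nu_z)$ of probability measures on $[a,b]$.
With $\sgn0=0$, put
\begin{gather*}
q(\kappa;u,w)=\sgn(u-w)\bigl(F(\kappa,u)-F(\kappa,w)\bigr),\qquad
g(x,c)=\tr\bigl(F_k(k(x),c)\nabla k(x)\bigr),\\
\mu=dt\otimes|Dk|,\qquad \mu_0=dt\otimes\bigl(|D^sk|\llcorner(J\cup\Sigma)\bigr).
\end{gather*}
For two Young measures $\nu$ and $\tnu$, acting on the variables $u$ and $w$
respectively, define
\begin{equation}\label{defK}
W=\ip{\nu\otimes\tnu,|u-w|},\qquad Q=\ip{\nu\otimes\tnu,q(k;u,w)},\qquad
\K=W_t+\Div Q.
\end{equation}
Then $|Q|\le LW$, and $W(z)=0$ exactly when $\nu_z$ and $\tnu_z$ are the same
Dirac mass.

The next lemma combines Kru\v{z}kov's doubling with Ambrosio's treatment of $BV$
commutators \cite{Ambrosio}. For functions and $SBV$ fluxes this combination
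appears in \cite{CDDG}. The Cantor part of the divergence plays a similar role
in \cite{ADM}. We shall use Alberti's theorem \cite{Alberti}, which states that
$M$ has rank one $|D^sk|$-a.e.

\begin{lemma}[Doubling of variables]\label{lem:doubling}
Assume \eqref{ass:k} and \eqref{ass:F}. Suppose that, for every $c\in[a,b]$,
\begin{equation}\label{entropy}
\partial_t\ip{\nu,|u-c|}+\Div\ip{\nu,q(k;u,c)}+\ip{\nu,\sgn(u-c)}g(x,c)
\le C\mu_0\quad\text{in $\mathcal D'(\Pi)$},
\end{equation}
and that $\tnu$ satisfies the same inequalities. Then $\K$ is a Radon measure,
and its positive part satisfies $\K^+\le C'\mu_0$ for some constant $C'$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C^1_c(\Pi)$, and let $\psi\ge0$ be a $C^1$ kernel of unit mass
supported in the unit ball of $\R^{d+1}$. Put
$\psi_\ell=\ell^{-d-1}\psi(\cdot/\ell)$. We test with $\phi(z)\psi_\ell(z-z')$,
using \eqref{entropy} for $\nu$ with $c=w$ and for $\tnu$ with $c=u$.
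Integrating in the remaining variables and adding gives
\[
\ip{\K,\phi}\le\limsup_{\ell\to0}R_\ell+2C\int\phi\,d\mu_0,
\]
where
\begin{multline*}
R_\ell=\iint\phi(z)\Bigl\langle\nu_z\otimes\tnu_{z'},\
\bigl[q(k(x);u,w)-q(k(y);u,w)\bigr]\cdot\nabla_x\psi_\ell(z-z')\\
+\psi_\ell(z-z')\sgn(u-w)\bigl[g(y,u)-g(x,w)\bigr]\Bigr\rangle\,dz\,dz'.
\end{multline*}
Write $z'=z-\ell\xi$ with $\xi=(\xi_t,\xi_x)$. The first square bracket equals
\[
\sgn(u-w)\bigl(A(u)-A(w)\bigr)\bigl(k(x)-k(y)\bigr),
\]
where $A(c)$ is the mean of $F_k(\cdot,c)$ over the segment $[k(y),k(x)]$. For
bounded Borel $G$ with compact support,
\begin{equation}\label{quot}
\int G(x)\frac{k(x)-k(x-\ell\xi_x)}{\ell}\,dx
=\int_0^1\!\!\int G(x_0+r\ell\xi_x)\,d(Dk\,\xi_x)(x_0)\,dr.
\end{equation}
We insert $Dk=\nabla k\,dx+M|D^sk|$ in this formula.

By continuity of translations in $L^1$, the terms containing $\nabla k$ or $g$
converge to the integral of $\phi\,\sgn(u-w)$ times
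\[
\int\Bigl[\nabla_x\psi\cdot\bigl(F_k(k,u)-F_k(k,w)\bigr)\nabla k\,\xi_x
+\psi\,\bigl(g(x,u)-g(x,w)\bigr)\Bigr]d\xi
\]
against $d\nu_z\,d\tnu_z\,dz$. The discontinuity of the sign causes no problem,
since the bracket vanishes for $u=w$. The displayed integral is zero because
$\int\xi_j\partial_i\psi=-\delta_{ij}$.

In the remaining term, $x=x_0+r\ell\xi_x$ and $y=x_0-(1-r)\ell\xi_x$. If
$\tilde k(x_0)$ exists, then $k(x)$ and $k(y)$ tend to $\tilde k(x_0)$ in
measure with respect to $(r,\xi)$. It follows that
\[
\K\le2C\mu_0+2E_\psi\,dt\otimes|D^sk|,
\]
where $E_\psi$ is bounded and, off $J$,
\[
E_\psi=\int\max_c\bigl|\nabla_x\psi(\xi)\cdot F_k(\tilde k,c)M\xi_x\bigr|\,d\xi.
\]
In particular $\K$ is a measure. We may replace $E_\psi$ by its infimum over a
countable $C^1$-dense family of kernels.

At $|D^sk|$-a.e.~point outside $J\cup\Sigma$ we have $M=\alpha\otimes n$ with
$|n|=1$, and $F_k(\tilde k,c)\alpha\perp n$ for all $c$. Thus
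\[
E_\psi\le C\int|n\cdot\xi_x|\,|\nabla_{n^\perp}\psi|\,d\xi.
\]
Compressing a fixed kernel by a factor $\tau$ in the direction $n$, while
preserving its mass, makes this $O(\tau)$. So the infimum vanishes at these
points.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We recall some standard facts about \eqref{visc}. Its solutions take values in
$[a,b]$, obey the comparison principle, and have $u_t,\nabla^2u\in L^2_\loc(\Pi)$.
Two solutions satisfy
\begin{equation}\label{kato}
\partial_t|u-v|+\Div q(k^\delta;u,v)\le\eps\Delta|u-v|.
\end{equation}
For every constant $c$,
\begin{equation}\label{kruz}
\partial_t|u-c|+\Div q(k^\delta;u,c)
+\sgn(u-c)\tr\bigl(F_k(k^\delta,c)\nabla k^\delta\bigr)\le\eps\Delta|u-c|.
\end{equation}
Finally, with $\mathbf j=F(k^\delta,u)-\eps\nabla u$ and $\eta\in C^2$,
\begin{equation}\label{ident}
\partial_t\eta(u)+\Div\bigl(\eta'(u)\,\mathbf j\bigr)=\eta''(u)\,\nabla u\cdot\mathbf j.
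\end{equation}

With the weight $\varpi=\exp(-\sqrt{1+|x|^2})$, inequality \eqref{kato} gives
\begin{equation}\label{weight}
\int|u-v|(t)\,\varpi\,dx\le e^{Ct}\int|u_0-v_0|\,\varpi\,dx,
\end{equation}
uniformly in $\eps$ and $\delta$. We therefore assume
$u_0-a\in C_c^\infty(\R^d)$ until the last step of the proof. The first lemma is
essentially contained in \cite{KRT}.

\begin{lemma}[A priori bounds]\label{lem:bounds}
For a.e.~$t>0$ and every $R$, the solution $u=u^{\eps,\delta}$ satisfies
\[
\|u_t(t)\|_{L^1(\R^d)}\le C,\qquad \eps\int_{B_R}|\nabla u(t)|^2\,dx\le C_R,
\]
with constants independent of $t$, $\eps$ and $\delta$.
\end{lemma}

\begin{proof}
Comparison with the time-independent function $u_0$, followed by the $L^1$
contraction property, gives
\begin{equation}\label{lip}
\|u(t+\tau)-u(t)\|_{L^1}\le\|u(\tau)-u_0\|_{L^1}
\le\tau\,\|\Div F(k^\delta,u_0)-\eps\Delta u_0\|_{L^1}.
\end{equation}
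The last norm is bounded because $F(\cdot,a)=0$. Next, take $\eta(u)=u^2/2$ in
\eqref{ident}, and use
\[
\nabla u\cdot F(k^\delta,u)=\Div\int_a^uF(k^\delta,c)\,dc
-\int_a^u\tr\bigl(F_k(k^\delta,c)\nabla k^\delta\bigr)\,dc.
\]
Integration against a cut-off function in $x$ yields the second bound.
\end{proof}

Let $u^n=u^{\eps_n,\delta_n}$ with $\eps_n,\delta_n\to0$, and put
$\lambda_n=\eps_n+\delta_n$. After passing to a subsequence, $u^n$ generates a
Young measure $\nu$, and $\eps_n/\lambda_n\to\gamma\in[0,1]$. Let $\tnu$ be
generated by a second such sequence, possibly the same one, \emph{with the same
$\gamma$}. Define $\K$ by \eqref{defK}. We shall often drop the index $n$ from
the parameters.

\begin{lemma}[Entropy inequalities]\label{lem:entropy}
Both $\nu$ and $\tnu$ satisfy \eqref{entropy}.
\end{lemma}

\begin{proof}
In \eqref{kruz}, write
$\nabla k^\delta=\omega_\delta\star\nabla k+\omega_\delta\star D^sk$. The first
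part contributes a factor that converges to $g(x,c)$ in $L^1_\loc$, uniformly in
$c$. The second part contributes at most
\[
\int\omega_\delta(x-y)\,\bigl|\tr\bigl(F_k(k^\delta(x),c)M(y)\bigr)\bigr|\,d|D^sk|(y).
\]
If $\tilde k(y)$ exists, then $k^\delta(x)\to\tilde k(y)$ uniformly for
$|x-y|\le\delta$. Hence this term is bounded in the limit by $C\mu_0$.

To handle the sign function, average \eqref{kruz} in $c$ against an even
mollifier, which makes all terms continuous in $u$. Let $n\to\infty$, and then
remove the mollifier.
\end{proof}

By Lemma \ref{lem:doubling}, it remains to examine $\K$ over $\Sigma$ and over
$J$. For $\Sigma$ we use the following result of Panov
\cite[Theorem 6]{Panov}. Let $\varphi(x,v)$ be a locally bounded Carath\'eodory
vector field such that, for a.e.~$x$ and all $\xi\ne0$, the function
$\xi\cdot\varphi(x,\cdot)$ is constant on no nontrivial interval. Let $v_n$ be
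bounded in $L^\infty$, and suppose that
\[
\Div\bigl[\sgn(v_n-c)\bigl(\varphi(x,v_n)-\varphi(x,c)\bigr)\bigr]
\]
is precompact in $W^{-1,2}_\loc$ for each $c\in\R$. Then $v_n$ is precompact in
$L^1_\loc$.

\begin{lemma}[The nonlinear region]\label{lem:nonlinear}
If $\tnu=\nu$, then $\K$ vanishes on $(0,\infty)\times\{\tilde k\in O\}$.
\end{lemma}

\begin{proof}
Choose $0\le\zeta\in C^1(\mathcal C)$ with $\{\zeta>0\}=O$. Fix a time at which
Lemma \ref{lem:bounds} and \eqref{visc} hold for all $n$, and put
\[
V_n=q(k^\delta;u^n,c)-\eps\nabla|u^n-c|.
\]
These fields are bounded in $L^2_\loc$, and
$\Div V_n\le|u^n_t|+C|\nabla k^\delta|$. Hence $\Div V_n$ is locally bounded in
the space of measures. Let $k^\lambda=\omega_\lambda\star k$. Since
$\eps|\nabla k^\lambda|^2\le C|\nabla k^\lambda|$, the products
$\nabla\zeta(k^\lambda)\cdot V_n$ are bounded in $L^1_\loc$. Moreover,
\[
\zeta(k^\lambda)V_n-\zeta(k)q(k;u^n,c)\to0\quad\text{in $L^2_\loc$}.
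\]
By Murat's lemma \cite{Murat}, $\Div[\zeta(k)q(k;u^n,c)]$ is precompact in
$W^{-1,2}_\loc$.

Where $k(x)\in O$, set $v_n=u^n$ and $r=\operatorname{dist}(v,[a,b])$. Elsewhere
set $v_n=a$ and $r=v-a$. Panov's theorem applies to $v_n$ and
\[
\varphi(x,v)=\zeta(k(x))F(k(x),v)+(r,r^2,\dots,r^d),
\]
because the added vector contributes only terms independent of $n$. Together
with the time regularity in Lemma \ref{lem:bounds}, this shows that $\nu_z$ is a
Dirac mass for a.e.~$z$ with $k(x)\in O$. Thus the field $V=(W,Q)$ satisfies
$\zeta_1(k)V=0$ for every $\zeta_1\in C^1_c(O)$.

The product rule for bounded divergence-measure fields \cite[Theorem 3.1]{CF}
states that
$|\Div(hV)-h^*\Div V|\le\|V\|_\infty|Dh|$ for bounded $h\in BV$ with precise
representative $h^*$. Take $h=\zeta_1(k)$, with $\zeta_1=1$ on a relatively open
set $O'\Subset O$. On $\{\tilde k\in O'\}$ we have $h^*=1$, and $|Dh|$ does not
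charge this set. So $\K$ vanishes there. Such sets $O'$ exhaust $O$.
\end{proof}

We turn to the jump set. Fix $\vartheta\in(0,1]$, orthonormal coordinates
$x=(x_1,x')$, and $h\in C^1(\R^{d-1})$ with $|\nabla h|\le\vartheta$. Put
\begin{gather*}
\sigma=x_1-h(x'),\qquad N=\nabla\sigma=(1,-\nabla h),\qquad \bz=(t,x'),\\
\Gamma=\Pi\cap\{\sigma=0\},\qquad \Pi^\pm=\Pi\cap\{\pm\sigma>0\}.
\end{gather*}
Let $\delta_\Gamma$ be the measure $d\bz$ carried by $\Gamma$. Let $k^\pm(x')$ be
the one-sided traces of $k$ on the graph, which exist for a.e.~$x'$, and put
$q^\pm(u,w)=N\cdot q(k^\pm;u,w)$. Constants denoted by $C$ do not depend on
$\vartheta$.

\begin{lemma}[The viscous layer]\label{lem:layer}
There are Young measures $\nu^\pm_{\bz}$ and $\tnu^\pm_{\bz}$ on $\Gamma$ with
the following properties. For every $c\in[a,b]$,
\begin{equation}\label{match}
\begin{split}
&\partial_t\bigl(\mathbf 1_{\Pi^\pm}\ip{\nu,|u-c|}\bigr)
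+\Div\bigl(\mathbf 1_{\Pi^\pm}\ip{\nu,q(k;u,c)}\bigr)\\
&\qquad\le\pm\ip{\nu^\pm,q^\pm(\cdot,c)}\delta_\Gamma+C\mu\llcorner\Pi^\pm,
\end{split}
\end{equation}
and likewise for $\tnu$ and $\tnu^\pm$. Moreover,
\begin{equation}\label{germ}
\ip{\nu^+\otimes\tnu^+,q^+}\le\ip{\nu^-\otimes\tnu^-,q^-}
\quad\text{for a.e.~$\bz$}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} We use the stretched variable $s=\sigma/\lambda$,
so that $dz=\lambda\,ds\,d\bz$. Along a subsequence, the functions
\[
U^n(\bz,s)=u^n\bigl(t,h(x')+\lambda s,x'\bigr)
\]
generate a Young measure $\varrho_{\bz,s}$. The second sequence gives
$\tilde\varrho_{\bz,s}$ in the same way. For a.e.~$x'$, the blow-ups of $k$ at
$(h(x'),x')$ converge in $L^1_\loc$ to $k^\pm$ on the half-spaces
$\pm N\cdot\xi>0$. Hence, in the stretched variables, $k^\delta$ converges
a.e.~to
\[
K(x',s)=k^-+(k^+-k^-)\int_{\{(1-\gamma)N\cdot\xi<s\}}\omega(\xi)\,d\xi.
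\]
This profile is the same for both sequences, and it equals $k^\pm$ for
$\pm s>2$. Put
\[
f(s,u)=N\cdot F(K,u),\qquad q_s(u,w)=N\cdot q(K;u,w).
\]
We define $\nu^\pm$ as weak-$\star$ limits of
$\frac1R\int_R^{2R}\varrho_{\bz,\pm s}\,ds$ along a sequence $R\to\infty$, and
$\tnu^\pm$ similarly.

To prove \eqref{match} with the upper sign, test \eqref{kruz} with
$\phi(z)\zeta_R(\sigma/\lambda)$. Here $R\ge2$, and $\zeta_R$ vanishes on
$(-\infty,R]$, equals $1$ on $[2R,\infty)$, and is affine in between. For
$\sigma>2\lambda$, the value of $\nabla k^\delta$ involves only the part of $Dk$
above the graph. So the source term is bounded in the limit by
$C\int_{\Pi^+}\phi\,d\mu$. By Lemma \ref{lem:bounds}, the viscous term is at
most
\[
o(1)+C_\phi\,\frac{\sqrt\eps\,\sqrt{R\lambda}}{R\lambda}\le o(1)+C_\phi R^{-1/2}.
\]
The remaining term containing $\zeta_R'$ converges to
\[
\int_\Gamma\phi\,\frac1R\int_R^{2R}\ip{\varrho_{\bz,s},q^+(\cdot,c)}\,ds\,d\bz.
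\]
Letting $R\to\infty$ gives \eqref{match}. The lower sign is treated in the same
way.

\emph{Step 2: monotonicity across the layer.} We claim that, for a.e.~$\bz$,
\begin{equation}\label{mono}
\ip{\varrho_s\otimes\tilde\varrho_s,q_s}
=\text{(a nonincreasing function of $s$)}+\text{(a function in $L^2(ds)$)}
\end{equation}
on $\R$. We also claim that this holds on each half-line $\pm s>2$ when either
measure is replaced by a constant Dirac mass.

We use nonnegative test functions $\phi(\bz)\zeta(\sigma/\lambda)$ with compact
support. Terms in which a derivative falls on $\phi$ tend to zero, because the
layer has thickness $O(\lambda)$. Taking $\zeta$ and the entropies in countable
dense families, we obtain relations that hold for a.e.~$\bz$.

Suppose first that $\gamma=0$. Then $K$ is smooth in $s$, and
$\lambda\nabla k^\delta\to K_s\otimes N$ boundedly a.e. The viscous term in
\eqref{kruz} is $O(\sqrt{\eps/\lambda})$. Averaging in $c$ as in Lemma
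\ref{lem:entropy}, we obtain
\[
\partial_s\ip{\varrho,q_s(\cdot,c)}+\ip{\varrho,\sgn(u-c)}\,\partial_sf(s,c)\le0
\quad\text{for all $c$}.
\]
This is \eqref{entropy} in one dimension, with the smooth coefficient $K$ and
the flux $N\cdot F$. Lemma \ref{lem:doubling} gives \eqref{mono} with no $L^2$
term. For $\pm s>2$ the displayed inequality itself gives the second claim.

Now let $\gamma>0$. By Lemma \ref{lem:bounds}, $\lambda\nabla u^n$ is bounded in
$L^2_\loc(ds\,d\bz)$, with a bound that is asymptotically independent of the
range of $s$. Consider the joint Young measure of $(U^n,\lambda\nabla u^n)$, and
let $\mathbf p(\bz,s,u)$ be the conditional mean of the second component given
the first. For a.e.~$\bz$ we have
$\int_\R\ip{\varrho_s,|\mathbf p|^2}ds<\infty$. For $G\in C^1$,
\[
\lambda\nabla G(u^n)=N\,\partial_sG(U^n)+\lambda\bigl(0,\nabla_{x'}G(U^n)\bigr),
\]
and the last term tends to zero in distributions. Therefore $\mathbf p=Np$ for a
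scalar function $p$, and
\begin{equation}\label{lay1}
\partial_s\ip{\varrho,G}=\ip{\varrho,G'p}.
\end{equation}
Put $\gamma'=\gamma|N|^2$ and $j=f(s,u)-\gamma'p$. We pass to the limit in
\eqref{ident}, using lower semicontinuity and Jensen's inequality for the term
$\eta''(u^n)|\lambda\nabla u^n|^2$. For convex $\eta\in C^2$ the result is
\begin{equation}\label{lay2}
\partial_s\ip{\varrho,\eta'j}\le\ip{\varrho,\eta''p\,j}.
\end{equation}
The same relations hold for $\tilde\varrho,\tilde p,\tilde j$. On $\pm s>2$ they
also hold for a constant Dirac mass, with $p=0$.

Take $\eta(v)=\sqrt{v^2+r^2}$. Applying \eqref{lay1} and \eqref{lay2} in each of
the variables $u$ and $w$ gives
\begin{equation}\label{lay3}
\partial_s\ip{\varrho\otimes\tilde\varrho,\ \eta'(u-w)(j-\tilde j)}
\le\ip{\varrho\otimes\tilde\varrho,\ \eta''(u-w)(p-\tilde p)(j-\tilde j)}.
\end{equation}
To justify this product rule, first mollify in $s$ the measures
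$\varrho,\ p\varrho,\ j\varrho,\ pj\varrho$ and their counterparts with tildes.
This preserves \eqref{lay1} and \eqref{lay2}. All the resulting products are of
type $L^1\cdot L^\infty$ or $L^2\cdot L^2$ in $s$, so the mollification can be
removed. Now
\[
(p-\tilde p)(j-\tilde j)
=(p-\tilde p)\bigl(f(s,u)-f(s,w)\bigr)-\gamma'(p-\tilde p)^2
\le\frac{L^2}{4\gamma}(u-w)^2,
\]
and $v^2\eta''(v)\le r$. Letting $r\to0$ in \eqref{lay3}, we find that
\[
\ip{\varrho\otimes\tilde\varrho,q_s}
-\gamma'\ip{\varrho\otimes\tilde\varrho,\sgn(u-w)(p-\tilde p)}
\]
is nonincreasing. The last term is in $L^2(ds)$, and the claims follow.

\emph{Step 3: the two ends of the layer.} Let
$\Phi_s(c)=\ip{\varrho_s,q^+(\cdot,c)}$. This function is bounded in $s$, so by
Step 2 there is a number $\Phi(c)$ such that
\[
\frac1R\int_R^{2R}|\Phi_s(c)-\Phi(c)|\,ds\to0\quad\text{as $R\to\infty$}.
\]
By the definition of $\nu^+$, we have $\Phi(c)=\ip{\nu^+,q^+(\cdot,c)}$ for
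a.e.~$\bz$. Since the functions $\Phi_s$ are uniformly Lipschitz in $c$, the
convergence persists with $\sup_c$ inside the integral. Define $\tilde\Phi_s$
and $\tilde\Phi$ in the same way. As $q^+$ is symmetric,
\[
\ip{\varrho_s\otimes\tilde\varrho_s,q^+}-\ip{\nu^+\otimes\tnu^+,q^+}
=\ip{\tilde\varrho_s,\Phi_s-\Phi}+\ip{\nu^+,\tilde\Phi_s-\tilde\Phi}.
\]
So the mean of $\ip{\varrho_s\otimes\tilde\varrho_s,q_s}$ over $(R,2R)$ tends to
the left side of \eqref{germ}. Similarly, its mean over $(-2R,-R)$ tends to the
right side. Now \eqref{germ} follows from \eqref{mono}.
\end{proof}

To transfer \eqref{germ} to $\K$ we double the variables on each side of
$\Gamma$ separately. One-sided kernels of this kind are familiar from boundary
value problems; see \cite{Otto}.

\begin{lemma}[The jump set]\label{lem:jump}
$\K^+\bigl((0,\infty)\times J\bigr)=0$.
\end{lemma}

\begin{proof}
Fix smooth nonnegative kernels of unit mass, $\psi^1$ supported in $(2,3)$ and
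$\psi^2$ supported in the unit ball of $\R^d$. With $\bz'=(t',y')$, put
\[
\beta_\ell(\bz)=(\vartheta/\ell)^d\,\psi^2(\vartheta\bz/\ell),\qquad
\psi_\ell(z'-z)=\ell^{-1}\psi^1\bigl((y_1-x_1)/\ell\bigr)\,\beta_\ell(\bz'-\bz).
\]
If $z\in\Pi^+\cup\Gamma$ and $\psi_\ell(z'-z)\ne0$, then the segment $(z,z']$
lies in $\Pi^+$, provided $\ell$ is small relative to $t$.

Test \eqref{match} for $\nu$ and for $\tnu$ with $\phi(z)\psi_\ell(z'-z)$, and
add the results as in Lemma \ref{lem:doubling}. Only $\nu$ produces a boundary
term. The commutator is bounded by $C|k(x)-k(y)||\nabla\psi_\ell|$, and its
integral involves only $Dk$ along segments in $\Pi^+$. Thus
\begin{equation}\label{half}
\ip{\partial_t(\mathbf 1_{\Pi^+}W)+\Div(\mathbf 1_{\Pi^+}Q),\phi}
\le\limsup_{\ell\to0}\int_\Gamma\phi\,\ip{\nu^+_{\bz},B_\ell(\bz,\cdot)}d\bz
+C_\vartheta\int_{\Pi^+}\phi\,d\mu,
\end{equation}
where, for $z\in\Gamma$,
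\[
B_\ell(\bz,c)=\int\psi_\ell(z'-z)\ip{\tnu_{z'},q^+(\cdot,c)}\,dz'
\]
and $q^+$ is evaluated at $\bz$.

To estimate $B_\ell$, test \eqref{match} for $\tnu$ with
\[
\chi_z(z')=\beta_\ell(\bz'-\bz)\int_{(y_1-x_1)/\ell}^\infty\psi^1(r)\,dr,
\]
cut off below $\Gamma$. This function equals $\beta_\ell(\bz'-\bz)$ on $\Gamma$.
In $\Pi^+$ it is supported in $\{\sigma<4\ell\}$ and satisfies
\[
-\partial_{y_1}\chi_z=\psi_\ell(z'-z),\qquad
\int_{\Pi^+}|\nabla_{\bz'}\chi_z|\,dz'\le C\vartheta.
\]
Also, $q^+$ differs from the first component of $q(k(y);\cdot,\cdot)$ by at most
$C\vartheta+C|k(y)-k^+(x')|$. Writing
$\tilde\Phi(\bz,c)=\ip{\tnu^+_{\bz},q^+(\cdot,c)}$, we obtain
\begin{align*}
B_\ell(\bz,c)\le{}&\int\beta_\ell(\bz'-\bz)\,\tilde\Phi(\bz',c)\,d\bz'+C\vartheta\\
&+C\int_{\Pi^+}\chi_z\,d\mu+C\int\psi_\ell(z'-z)\,|k(y)-k^+(x')|\,dz'.
\end{align*}
The first term tends to $\tilde\Phi$ in $L^1_\loc(d\bz;C[a,b])$. The integral of
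the third over a compact part of $\Gamma$ is controlled by the $\mu$-measure of a
bounded part of $\{0<\sigma<4\ell\}$, so it tends to zero. The fourth tends to
zero boundedly a.e., by the definition of $k^+$. Hence the upper limit in
\eqref{half} is at most
\[
\int_\Gamma\phi\,\bigl(\ip{\nu^+\otimes\tnu^+,q^+}+C\vartheta\bigr)\,d\bz.
\]
On $\Pi^-$ the same argument gives this bound with
$-\ip{\nu^-\otimes\tnu^-,q^-}$ in place of the first term. We add the two
inequalities and use \eqref{germ}:
\[
\K\le C\vartheta\,\delta_\Gamma+C_\vartheta\,\mu\llcorner(\Pi\setminus\Gamma).
\]
Consequently $\K^+\llcorner\Gamma\le C\vartheta\,\mathcal H^d\llcorner\Gamma$.

For each $\vartheta$, the rectifiable set $J$ is covered, up to an
$\mathcal H^{d-1}$-null set, by countably many graphs of the above type in
suitable coordinates. Since $\K^+\le C'\mu_0$, the null set can be ignored. Thus
$\K^+\le C\vartheta\,\mathcal H^d$ on $(0,\infty)\times J$. This set is
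$\sigma$-finite for $\mathcal H^d$, and $\vartheta$ is arbitrary.
\end{proof}

\begin{proof}[Concluding the proof of Theorem \ref{thm:main}]
Take $\tnu=\nu$. Lemmas \ref{lem:doubling} and \ref{lem:entropy} show that
$\K^+\le C'\mu_0$. By \eqref{ass:O} and Lemmas \ref{lem:nonlinear} and
\ref{lem:jump}, we get $\K\le0$. Lemma \ref{lem:bounds} gives
\[
\int W(t)\,dx\le\int\bigl(\ip{\nu,|u-u_0|}+\ip{\tnu,|w-u_0|}\bigr)\,dx\le Ct.
\]
Since $|Q|\le LW$, the inequality $\K\le0$ makes $\int W(t)\,dx$ nonincreasing.
Therefore $W=0$ and $\nu$ is a Dirac mass. So $u^n$ converges in $L^1_\loc(\Pi)$
and, by Lemma \ref{lem:bounds}, in $C([0,T];L^1_\loc)$.

A diagonal argument gives one subsequence that works for a countable dense set
of smooth data. By \eqref{weight} it works for all data. Strong convergence lets
us pass to the limit in the weak form of \eqref{visc}, which proves (i).

The semigroup property follows from \eqref{weight}, and order is preserved in
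the limit. The local $L^1$ estimate follows from the limit of \eqref{kato} and
$|q(k;u,v)|\le L|u-v|$. If $Dk$ and $Du_0$ are finite, apply \eqref{lip} to a
mollification of $u_0$, let $n\to\infty$, and then remove the mollification. This
proves (ii).

If $|D^ck|(\Sigma)=0$, Lemma \ref{lem:nonlinear} is not needed. Then $\K\le0$,
and hence $W=0$, for any two sequences with the same $\gamma$. Their limits
coincide for smooth data, and by \eqref{weight} for all data. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

Rapidly oscillating velocity fields can destroy the strong convergence of
densities; see \cite[Section 4]{DGS}. Here we produce this effect by mollifying
one fixed $BV$ field. We regard $y$ as a time variable and construct a flow that
stretches an interval uniformly. At every scale, however, neighbouring pieces of
the interval are stretched at different times.

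\emph{Step 1: the coefficient.} Let $c_0=\int\xi^+\omega(\xi,\eta)\,d\xi\,d\eta$,
so that $0<c_0<1$. Put $\Lambda=3e/c_0$ and $\ell_0=1/\Lambda$. We shall choose
$\ell_n$ recursively, with $\ell_{n-1}/\ell_n$ an even integer and
$\sum2^n\ell_n<\infty$.

Divide $[0,\ell_0)$ into \emph{cells of generation $n$}, of length $\ell_n$. To
each cell we assign a \emph{window}, a dyadic interval of length $2^{-n}$. The
window of $[0,\ell_0)$ is $[0,1]$. The subcells of a cell receive alternately the
first and the second half of its window. We call them \emph{early} and
\emph{late}, respectively.

For $s$ in a cell of generation $n$, let $\tau_n(y,s)$ equal $1$ before the
window and $\Lambda$ after it, and be affine in $y$ in between. For other $s$
let $\tau_n=1$. Define
\[
X_n(y,s)=\int_0^s\tau_n(y,s')\,ds',\qquad V_n=\partial_yX_n,\qquad
k_n\bigl(X_n(y,s),y\bigr)=V_n(y,s).
\]
Thus $V_n(y,s)$ is $(\Lambda-1)2^n$ times the measure of the set of $s'<s$ whose
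window contains $y$. In particular $0\le V_n\le1$, and $V_n$ is nondecreasing in
$s$.

For fixed $s$, the difference $V_n-V_{n-1}$ vanishes outside the window of the
cell of generation $n-1$ containing $s$. It is constant on each half of that
window, and it is bounded by $\Lambda2^n\ell_n$. The maps
$(s,y)\mapsto(X_n,y)$ are uniformly bi-Lipschitz. It follows that $k_n$ is
bounded in $BV_\loc$ and that $\|k_n-k_{n-1}\|_\infty\le C2^n\ell_n$. We let
$k=\lim k_n$.

\emph{Step 2: oscillating densities.} Put $\delta=\delta_n=\ell_n/10$. Let $w_n$
solve
\[
\partial_yw_n+\partial_x(k_n^\delta w_n)=0,\qquad w_n=1\text{ for }y\le-\delta.
\]
This is the density transported by the flow of $dx/dy=k_n^\delta$. Since $k_n$ is
nondecreasing in $x$, we have $0<w_n\le1$. For $y\ge2$, $w_n$ does not depend on
$y$. We claim that, if $\ell_n$ is small enough,
\begin{equation}\label{osc}
\int_{-1}^2\bigl|w_n(x+2\Lambda\delta,2)-w_n(x,2)\bigr|\,dx\ge\frac1{25\Lambda^2}.
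\end{equation}
Below, $O(1)$ and $o(1)$ refer to $\ell_n\to0$ with $n,\ell_1,\dots,\ell_{n-1}$
fixed.

Take a cell of generation $n-1$, with window $(y_0,y_2)$ and window midpoint
$y_1$. Let $s_0$ be a point in the middle half of the cell, with a late subcell
on its left and an early subcell on its right. Use the coordinate
$r=(x-X_n(y,s_0))/\delta$.

Outside the window and near the curve $r=0$, we have $k_n=V_n(y,s_0)$, a function
of $y$ with bounded variation. So for $y<y_0-\delta$ and $y>y_2+\delta$ the
nearby trajectories are translates of one another, and $r$ changes by $O(1)$.
Since $\partial_xk_n^\delta=O(1)$, crossing the $\delta$-neighbourhood of $y_0$,
$y_1$ or $y_2$ changes densities and relative distances by factors $1+o(1)$.
Near $y_1$, the coordinate $r$ itself changes by $o(1)$, because
$V_n(\cdot,s_0)$ jumps by $o(1)$ there. In particular, $w_n=1+o(1)$ for
$y=y_0+\delta$ and bounded $r$.

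For $y_0<y<y_1$, on the two subcells adjacent to $s_0$,
\[
k_n=\kappa+A(y)\,\delta\,r^+,\qquad A=\partial_y\log\tau_n(y,s_0+),\qquad
\int_{y_0}^{y_1}A\,dy=\log\Lambda,
\]
with a constant $\kappa\in[0,1]$. For $y_0+\delta<y<y_1-\delta$, the mollified
flow therefore satisfies
\[
\frac{dr}{dy}=A\,G(r)+o(1),\qquad \partial_xk_n^\delta=A\,G'(r)+o(1),
\]
where $G(r)=\int(r-\xi+\kappa\eta)^+\omega(\xi,\eta)\,d\xi\,d\eta$. Because
$\omega$ is radial, $G(r)\ge\max(r,c_0)$ for $r\ge0$, and $G(r)=r$ for
$r\ge\sqrt2$.

Start the trajectories at $y=y_0+\delta$. A point with $r\in[2,5]$ arrives at
$\Lambda r+o(1)$, carrying the density $1/\Lambda+o(1)$. The point $r=0$ reaches
$c_0-o(1)$ by the time $\int A\,dy=1$, and afterwards grows by a factor at least
$\Lambda/e$. It thus arrives at some
$r\ge c_0\Lambda/e-o(1)=3-o(1)$. For $y_1<y<y_2$, the coefficient $k_n$ is
constant on $0<r<10\Lambda$. So none of these points is affected by the second
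half of the window.

At $y=2$, the image $I$ of $\{0\le r\le2\}$ therefore carries the mass
$(2+o(1))\delta$ and has length at most $(2\Lambda-3+o(1))\delta$. On
$I+2\Lambda\delta$ we have $w_n=1/\Lambda+o(1)$. Hence
\[
\int_I\bigl(w_n(x,2)-w_n(x+2\Lambda\delta,2)\bigr)\,dx
\ge\Bigl(\frac3\Lambda-o(1)\Bigr)\delta.
\]
For small $\ell_n$ there are at least $\ell_0/(5\ell_n)=1/(50\Lambda\delta)$
choices of $s_0$, and they give disjoint intervals $I\subset(-1,2)$. This proves
\eqref{osc}.

\emph{Step 3: the conservation law.} Let $\varphi(u)=u(1-u)$. The function
$\bar v_n\in(0,\frac14]$ defined by $\varphi(\bar v_n)=\varphi(\frac14)w_n$ is a
smooth steady solution of \eqref{ex} with coefficient $k_n^\delta$. Let $v_n$ be
the Kru\v{z}kov solution with the same coefficient and initial value $\frac14$.
Since $\partial_xk_n^\delta\ge0$, it takes values in $[0,\frac14]$, where
$\frac12\le\varphi'\le1$. The two solutions agree initially for $y<-\delta$, and
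the $y$-component of their Kato flux is at least $\frac12|v_n-\bar v_n|$. Hence
\begin{equation}\label{steady}
v_n=\bar v_n\quad\text{for }y<t/2-\delta.
\end{equation}

Having fixed $\ell_n$ so that \eqref{osc} holds, choose $\eps_n\le\delta_n$ so
small that the viscous solution with coefficient $k_n^{\delta_n}$ is within $1/n$
of $v_n$ in $L^1((0,n)\times B_n)$. For fixed $\eps_n$ and $\delta_n$, the
viscous solution depends continuously on the coefficient in $L^\infty$. We
require all later $\ell_j$ to be so small that replacing $k_n$ by $k$ changes it
by at most $1/n$ in the same norm. This completes the recursive choice.

Now $u^n=u^{\eps_n,\delta_n}$ satisfies $u^n-v_n\to0$ in $L^1_\loc$. By
\eqref{osc} and \eqref{steady}, no subsequence of $\varphi(u^n)$ converges in
$L^1$ on $\{8<t<9,\ -1<x<3,\ 2<y<3\}$. The same is then true of $u^n$.

Finally, suppose that $u^n\rightharpoonup u$ and
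$\varphi(u^n)\rightharpoonup\bar\varphi$ along a subsequence. The function
$D=\varphi(u)-\bar\varphi\ge0$ is the weak limit of $(u^n-u)^2$. It vanishes for
$y<0$, by \eqref{steady}. If $u$ were a weak solution of \eqref{ex}, then
subtracting the limit of \eqref{visc} would give $D_y+(kD)_x=0$. As $D\ge0$ and
$k$ is bounded, this forces $D=0$. The subsequence would then converge strongly,
which we have excluded. \qed

\medskip
Two questions remain when \eqref{ass:O} fails. First, the example uses a
viscosity much smaller than $\delta$, so it does not decide whether
\eqref{visc} is precompact in the balanced regime $\delta=C\eps$ of \cite{KRT}.
Second, it does not exclude the existence of a weak solution constructed by some
other approximation.

\end{document}
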